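\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{A short proof of the Kalai-Meshulam conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai and Meshulam conjectured, and Chudnovsky, Scott, Seymour and Spirkl proved, that a graph with no
induced cycle of length divisible by three has as many even stable sets as odd ones, give or take one.
We give a short proof that needs only linear algebra over the field with two elements. In a minimal
counterexample, the mod 2 homology of the stable sets has exactly three nonzero elements. We use these to
colour the vertices, and the colouring produces a forbidden cycle.
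\end{abstract}

\section{Introduction}

Graphs here are finite and simple. Call a graph {\em ternary} if three does not divide the length of any of
its induced cycles, and write $f_G=\sum_A(-1)^{|A|}$, where $A$ runs through the stable sets of $G$
(the empty set among them). Our subject is the following conjecture of Kalai and Meshulam~\cite{kalai}, first
proved by Chudnovsky, Scott, Seymour and Spirkl~\cite{csss}:

\begin{thm}\label{main}
Every ternary graph $G$ satisfies $|f_G|\le 1$.
\end{thm}

The argument in~\cite{csss} is a long analysis by inclusion-exclusion. The later work closest to ours is as follows.
\begin{itemize}
\item Zhang and Wu~\cite{zw} showed that the reduced Betti numbers of the independence complex of a ternary
graph sum to at most one. This implies \ref{main}, and is the simplest earlier proof of it that we know.
\item Kim~\cite{kim} showed that this complex is contractible or homotopy equivalent to a sphere, as
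conjectured by Engstr\"om~\cite{engstrom}. Kim's proof takes \ref{main} as an input.
\item Faridi and Holleben~\cite{fh} studied the complexes in which every sequence of links and deletions leaves
total Betti number at most one, and bounded the degrees in which this homology can occur.
\end{itemize}

Like Zhang and Wu, we study the homology of a minimal counterexample, and end with the directed cycle
used in~\cite{csss}. Most of their work goes into finding a suitable partition of the vertices into three
classes, and we replace that work by two observations. First, over $\mathbb F_2$ the three classes can be read
off from the homology. Second, the property needed of them follows from one short lemma, \ref{degree}.
No outside result is used in the proof, and no topology is needed to read it.

Fix a graph $G$ with vertex set $V$. For $S\subseteq V$, let $C(S)$ be the vector space over $\mathbb F_2$
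whose basis is the set of stable subsets of $S$, and let $C_i(S)$ be spanned by those of cardinality $i$.
Define a linear map $\partial$ on $C(S)$ by
$$\partial A=\sum_{a\in A}(A\setminus\{a\}).$$
Then $\partial^2=0$, since each term of $\partial^2A$ occurs twice. The elements of $\ker\partial$ are called
{\em closed}, and those of $\operatorname{im}\partial$ are {\em boundaries}. The {\em homology}
$H(S)=\ker\partial/\operatorname{im}\partial$ is the direct sum of spaces $H_i(S)$, where $H_i(S)$ consists of the classes
represented in $C_i(S)$; these classes have {\em degree} $i$. Put $b(S)=\dim H(S)$. It depends only on
the subgraph induced on $S$, and $b(\emptyset)=1$. In section \ref{sec:colour} we prove:

\begin{thm}\label{betti}
If $G$ is ternary then $b(V)\le 1$.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{betti}.}\ \
Let $r_i$ be the rank of $\partial$ on $C_i(V)$, so that $r_0=0$ and $\dim C_i(V)=\dim H_i(V)+r_i+r_{i+1}$.
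The ranks cancel in the alternating sum, leaving $f_G=\sum_i(-1)^i\dim H_i(V)$. Hence
$|f_G|\le b(V)\le 1$.~\bbox

\section{Some lemmas}

The facts in this section are standard, and are proved only to keep the paper self-contained.
For $S\subseteq T\subseteq V$, the inclusion $C(S)\subseteq C(T)$ induces a map $\iota:H(S)\to H(T)$. These maps preserve
degrees, and a composition of two of them is another.

For $v\in S$, let $S-v=S\setminus\{v\}$, and let $S_v$ be the set of vertices of $S-v$ that are nonadjacent to $v$.
Each element of $C(S)$ can be written uniquely as $p+vq$ with $p\in C(S-v)$ and $q\in C(S_v)$, where $vq$ is
obtained by adding $v$ to every set that occurs in $q$. We have
$$\partial(p+vq)=(\partial p+q)+v\,\partial q,$$
and so $p+vq$ is closed exactly when $q=\partial p$. The map $p+vq\mapsto q$ commutes with $\partial$, and so
induces a map $\pi_v:H(S)\to H(S_v)$, which lowers degrees by one. If $v\in S\subseteq T$, then
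$\pi_v\iota=\iota\pi_v$ as maps from $H(S)$ to $H(T_v)$.

\begin{thm}\label{exact}
Let $v\in S\subseteq V$. The image of each of the three maps
$$H(S_v)\xrightarrow{\ \iota\ }H(S-v)\xrightarrow{\ \iota\ }H(S)\xrightarrow{\ \pi_v\ }H(S_v)$$
is the kernel of the next, in cyclic order. In particular, if one of the three spaces is zero, then the map between
the other two is an isomorphism.
\end{thm}
\Proof
We use the formula for $\partial$ three times. A closed $p\in C(S-v)$ is a boundary in $C(S)$ if and only if
$p=\partial p'+q'$ with $p'\in C(S-v)$ and $q'\in C(S_v)$ closed. A closed $p+vq$ differs by a boundary from an
element of $C(S-v)$ if and only if $q$ is a boundary in $C(S_v)$. Finally, a closed $q\in C(S_v)$ is a boundary in
$C(S-v)$ if and only if $p+vq$ is closed for some $p\in C(S-v)$.~\bbox

\begin{thm}\label{two}
If the three spaces in \ref{exact} have dimension at most one, and two of them are nonzero, then the map between
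those two is an isomorphism.
\end{thm}
\Proof
Each dimension is the sum of the ranks of the maps entering and leaving the space. So the three dimensions
have even sum, and the third space is zero.~\bbox

\begin{thm}\label{isolated}
If some $v\in S$ has no neighbour in $S$, then $H(S)=0$.
\end{thm}
\Proof
Here $S_v=S-v$, and so each closed $p+vq$ equals $\partial(vp)$.~\bbox

\section{The degree of a subset}

When $b(S)=1$, let $d(S)$ denote the degree of the unique nonzero element of $H(S)$.
The weak inequality below is due to Faridi and Holleben~\cite{fh}; it is the strict one that we shall need.

\begin{thm}\label{degree}
Let $S\subseteq T\subseteq V$, where $b(S)=b(T)=1$ and $b(R)\le 1$ for every $R\subseteq T$. Then
$d(S)\le d(T)$; and if $\iota:H(S)\to H(T)$ is zero, then $d(S)<d(T)$.
\end{thm}
\Proof
We use induction on $|T\setminus S|$. If $\iota$ is nonzero then $d(S)=d(T)$, so suppose that it is zero.
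Then $S\ne T$; choose $v\in T\setminus S$, and let $S'=S\cup\{v\}$.

If $H(T-v)\ne0$, then $H(T-v)\to H(T)$ is an isomorphism by \ref{two}, and the result follows by induction from
the pair $S\subseteq T-v$. Likewise, if $H(S')\ne 0$, then $H(S)\to H(S')$ is an isomorphism, and it follows from
the pair $S'\subseteq T$.

Otherwise $H(S')=H(T-v)=0$. By \ref{exact}, both $\iota:H(S'_v)\to H(S)$ and $\pi_v:H(T)\to H(T_v)$ are
isomorphisms. The inductive hypothesis applies to $S'_v\subseteq T_v$, and gives
$$d(S)=d(S'_v)\le d(T_v)=d(T)-1,$$
as required.~\bbox

\section{The colour of a vertex}\label{sec:colour}

\noindent{\bf Proof of \ref{betti}.}\ \
Suppose that $G$ is a counterexample with as few vertices as possible. Then $V\ne\emptyset$, and $b(S)\le 1$ for
every proper subset $S$ of $V$. For each $v\in V$, \ref{exact} gives
$$2\le b(V)\le b(V-v)+b(V_v)\le 2.$$
Therefore $b(V)=2$ and $b(V-v)=b(V_v)=1$. Moreover $H(V-v)\to H(V)$ is injective, and so $H(V_v)\to H(V-v)$ is zero.

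Being a two-dimensional space over $\mathbb F_2$, $H(V)$ has three nonzero elements, which we call
{\em colours}. Let the colour $c(v)$ of a vertex $v$ be the unique nonzero element in the image of $H(V-v)\to H(V)$.
By \ref{exact}, $\pi_v(c(v))=0$.

\claim{1}{If $u,v$ are adjacent then $c(u)\ne c(v)$.}
Since $u$ is a neighbour of $v$, we have $(V-u)_v=V_v$. Both $H(V-u)$ and $H(V_v)$ are nonzero, so
$\pi_v:H(V-u)\to H(V_v)$ is an isomorphism by \ref{two}. This map is the composition
$H(V-u)\to H(V)\to H(V_v)$, and so $\pi_v(c(u))\ne 0=\pi_v(c(v))$. Thus (1) holds.

\claim{2}{Let $z$ be a colour, and let $S\subseteq V$ be minimal such that $z$ is in the image of $H(S)\to H(V)$.
Then no vertex in $S$ has colour $z$.}
Suppose that $v\in S$ and $c(v)=z$. Then $z$ has degree $k=d(V-v)$, and $S\ne V$ by minimality. So $H(S)$ has a
unique nonzero element $y$, of degree $k$, and $\iota(y)=z$. By minimality again, $y$ is not in the image of
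$H(S-v)$, and so $\pi_v(y)\ne 0$ by \ref{exact}. Hence $\pi_v(y)$ spans $H(S_v)$, and $d(S_v)=k-1$. Its image in
$H(V_v)$ is $\pi_v(z)=0$. Consequently both of the maps
$$H(S_v)\to H(V_v)\to H(V-v)$$
are zero, and two applications of \ref{degree} give
$$k-1=d(S_v)<d(V_v)<d(V-v)=k.$$
No integer lies strictly between $k-1$ and $k$, so (2) holds.

\claim{3}{For every vertex $u$ and every colour $z$, some neighbour of $u$ has colour different from $z$.}
Suppose not, and let $T$ be obtained from $V$ by deleting the neighbours of $u$. With $S$ as in (2), we have
$S\subseteq T$, so $z$ is in the image of $H(T)\to H(V)$. But $H(T)=0$ by \ref{isolated}, a contradiction. Thus (3) holds.

\bigskip
Name the colours $z_0,z_1,z_2$, with subscripts in $\mathbb Z/3\mathbb Z$. By (1), every edge has ends coloured
$z_i$ and $z_{i+1}$ for some $i$; orient it towards the second. By (3), each vertex of colour $z_i$ has a neighbour
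whose colour is not $z_{i-1}$, and by (1) that colour is $z_{i+1}$. So every vertex has an out-neighbour, and there
is a directed cycle. A shortest directed cycle is induced in $G$, because a chord in either direction would give a shorter
one. The subscript of the colour increases by one at each step, so the length of this cycle is divisible by three.
This is impossible since $G$ is ternary, and \ref{betti} and \ref{main} follow.~\bbox

\section{Connections}

The {\em independence complex} of $G$ has the stable sets as its faces, and $H_i(V)$ is its reduced homology group
of dimension $i-1$ with coefficients in $\mathbb F_2$. Reducing an integer matrix modulo two cannot increase its
rank, so each rational Betti number is at most the corresponding mod 2 Betti number. Thus \ref{betti} also reproves the theorem
of Zhang and Wu, which was a second and stronger conjecture of Kalai and Meshulam. The statement \ref{betti} is
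not itself new, since it follows from Kim's theorem.

Let us compare our proof with that in~\cite{zw}. The exact sequence \ref{exact} and its consequences
\ref{two} and \ref{isolated} are used there as well, and so is the plan of finding three stable classes such that no vertex
has all its neighbours in one class. To carry out the plan, Zhang and Wu track the homology of the graphs obtained
by deleting a set $Y$ and the closed neighbourhood of a set $X$, and take four further steps:
\begin{itemize}
\item an induction on $|X|+|Y|$ shows that the homology of a minimal counterexample lies in one degree;
\item an auxiliary graph is defined on $V$, and a separate lemma is used to show that its components are complete;
\item a second induction on $|X|+|Y|$ computes the homology whenever $X\cup Y$ lies in one component; and
\item an analysis of sets of four vertices shows that there are only three components.
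\end{itemize}
The first step is not needed here. The second and fourth become automatic, because our classes are the
fibres of a map to a set with three elements. The third is replaced by \ref{degree} and claim (2).
The saving comes from keeping track of the maps between the homology spaces, and not only of their dimensions
and degrees.

\end{document}
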